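\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Sharp constants for global optimization on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, including the leading constants, how many adaptively chosen evaluations are needed to approximate the minimum of a Brownian path. For an $L^s$-error $\eps$, the minimal expected number is asymptotically $s\log^2(1/\eps)$. For an error $\eps$ with a fixed probability, asymptotically $2\log(1/\eps)\log\log(1/\eps)$ evaluations are necessary and sufficient. We also show that a deterministic bound on the number of evaluations leads to a strictly larger constant than a bound in expectation, both for the $L^s$-error and for polynomially small failure probabilities.
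\end{abstract}

\noindent\emph{Keywords:} Global optimization; average case complexity; adaptive algorithm; Brownian motion; Bessel process; large deviations

\section{Introduction and results}

\subsection{Statement of the problem}

This article concerns the approximation of the minimum
$$M:=\min_{t\in[0,1]}W(t)$$
of a standard Brownian motion $W$. An algorithm evaluates $W$ at points $t_1,\dots,t_\nu$, each chosen in the light of the values seen before, and returns an estimate $\hat M$.

For $s>0$, the \emph{minimal error under a fixed budget} and the \emph{minimal error under an average budget} are
\begin{align*}
D^{(f)}(n,s)&:=\inf\bigl\{(\E|\hat M-M|^s)^{1/s}:\nu\le n\text{ a.s.}\bigr\},\\
D^{(a)}(n,s)&:=\inf\bigl\{(\E|\hat M-M|^s)^{1/s}:\E\nu\le n\bigr\}.
\end{align*}
We also consider the error in probability. Let $N^{(f)}(\eps,\delta)$ and $N^{(a)}(\eps,\delta)$ be the infima of $\operatorname{ess\,sup}\nu$ and of $\E\nu$, respectively, over all algorithms with
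$$\P(|\hat M-M|>\eps)\le\delta .$$

Brownian motion has served as a model for an unknown objective function since Kushner \cite{Kus}, and it is the basic test case for the average case analysis of global optimization (see \cite{TWW} for the general framework). The problem also arises in the simulation of reflected Brownian motion and of squared Bessel processes \cite{AGP,HH}.

Ritter \cite{Rit} showed that the best non-adaptive methods have an error of order $n^{-1/2}$. For adaptive methods, Calvin \cite{Cal07} proved the lower bound $\exp(-cn/\log n)$. Calvin, Hefter and Herzwurm \cite{CHH} showed that the algorithm of \cite{Cal11} attains every polynomial rate in $L^s$, and they pointed out the lack of matching bounds. Grill, Valko and Munos \cite{GVM} obtained $N^{(a)}(\eps,\eps)=O(\log^2(1/\eps))$.

We find the strong asymptotics of $\log D^{(a)}$, of $N^{(a)}$ and, when $\delta=\eps^{o(1)}$, of $N^{(f)}$. Moreover, we show that the two kinds of budget are not equivalent.

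The guiding idea comes from the work of Aurzada, Dereich, Scheutzow and Vormoor \cite{ADSV} on the coding of jump processes. They bound the error under a fixed budget from below by conditioning on a rare event on which the signal has unusually many jumps, each of which uses up part of the budget. They then balance the probability of the event against the error on it. Under an average budget, typical signals decide. In our problem the role of the number of jumps is played by the integral of $(W-M)^{-2}$, cut off near the minimum.

\subsection{Notation and the model}

Algorithms may use a random seed independent of $W$. The next point, the decision to stop and the output are measurable functions of the seed and of the values observed so far, and $\nu<\infty$ a.s. One additional evaluation affects none of our results, so we assume $t_1=1$.

Let $\F$ be the $\sigma$-field generated by the seed, $\nu$ and the observed values. Let $m$ be the smallest known value, including $W(0)=0$. The evaluation points cut $[0,1]$ into at most $\nu$ closed intervals, which we call \emph{cells}. Given $\F$, the restrictions of $W$ to the cells are independent Brownian bridges. This standard fact follows by induction on the number of evaluations. Hence, for a cell $I=[t,t']$ and $y\le m$,
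\begin{equation}\label{bridge}
\P\bigl(\min_I W\le y\,\big|\,\F\bigr)=e^{-z_I(y)},\qquad z_I(y):=\frac{2(W(t)-y)(W(t')-y)}{|I|}.
\end{equation}
Here $|\cdot|$ is Lebesgue measure. We write $\theta$ for the a.s.\ unique minimizer of $W$, and $R:=W-M$.

The relation $f\lesssim g$, or $g\gtrsim f$, means $\limsup f/g\le1$, and $f\sim g$ means $f/g\to1$. The positive constants $K,c$ may change from line to line and may depend on parameters that are held fixed. Throughout,
$$u:=\log(1/\eps),\qquad \Lambda:=\log(u/\delta).$$
In statements on $N^{(f)}$ and $N^{(a)}$ we let $\eps\to0$ and assume that $\delta=\delta(\eps)$ satisfies
\begin{enumerate}
\item[(*)] $\limsup\delta<1$ and $\log(1/\delta)=O(u)$.
\end{enumerate}

The results are stated in Sections~\ref{sec:iu}--\ref{sec:app}. Section~\ref{sec:up} contains the algorithm and its analysis. The lower bounds for the mean error are proved in Section~\ref{sec:mean} by a rare event argument. Those for the error in probability, which also use an identity for Bessel bridges, are proved in Section~\ref{sec:prob}.

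\subsection{Upper bounds}\label{sec:iu}

All our algorithms return $\hat M=m$. They therefore also provide a point at which $W$ is nearly minimal.

\begin{thm}\label{thm:um}
Let $s>0$ and $n\to\infty$.
\begin{enumerate}
\item[(a)] $-\log D^{(a)}(n,s)\gtrsim\sqrt{n/s}$.
\item[(b)] $-\log D^{(f)}(n,s)\gtrsim\sqrt{c_0n/(s(1+s))}$, where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:up}
Assume (*).
\begin{enumerate}
\item[(a)] $N^{(a)}(\eps,\delta)\lesssim2(1-\delta)u\Lambda$.
\item[(b)] $N^{(f)}(\eps,\delta)=O(u\Lambda)$. If $\log(1/\delta)=o(u)$, then $N^{(f)}(\eps,\delta)\lesssim2u\Lambda$.
\end{enumerate}
\end{thm}

The constants have a simple interpretation. At height $x$ above the minimum, a mesh of size $2x^2/L$ reduces the probability in (\ref{bridge}) to $e^{-L}$. The path spends a time of about $4x\dd x$ at this height, so each unit of $\log x$ costs $2L$ evaluations. For the error in probability one takes $L\sim\Lambda$ at all heights between $\eps$ and $1$. For the mean error one takes $L=s\log(x/\eps)$.

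\subsection{Lower bounds}

The following bounds hold for arbitrary estimates $\hat M$.

\begin{thm}\label{thm:lm}
Let $s>0$ and $n\to\infty$.
\begin{enumerate}
\item[(a)] $-\log D^{(a)}(n,s)\lesssim\sqrt{n/s}$.
\item[(b)] $-\log D^{(f)}(n,s)\lesssim\sqrt{\kappa(s)\,n/s}$, where
$$\kappa(s):=\begin{cases}1-s/3,& s\le1,\\ (3s-1)/(3s^2),& s\ge1.\end{cases}$$
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lp}
Assume (*). Then
$$N^{(a)}(\eps,\delta)\gtrsim2(1-\delta)u\Lambda\qquad\text{and}\qquad N^{(f)}(\eps,\delta)\gtrsim2u\Lambda+\Lambda^2 .$$
\end{thm}

Together, the four theorems give our main result.

\begin{cor}\label{cor:main}
For all $s>0$, and under (*),
$$-\log D^{(a)}(n,s)\sim\sqrt{\frac ns},\qquad
N^{(a)}(\eps,\delta)\sim2(1-\delta)\log\frac1\eps\,\Bigl(\log\frac1\delta+\log\log\frac1\eps\Bigr).$$
Further, $N^{(f)}(\eps,\delta)\sim2u\Lambda$ if and only if $\delta=\eps^{o(1)}$. In particular, for every fixed $\delta\in(0,1)$,
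\begin{equation}\label{cutoff}
N^{(f)}(\eps,\delta)\sim2\log\frac1\eps\,\log\log\frac1\eps .
\end{equation}
\end{cor}

Since $\kappa(s)<1$, a stopping rule improves the exponent for every moment $s$. By Theorem~\ref{thm:um}(b), the factor that it saves in the number of evaluations is $1+s$, up to absolute constants.

\begin{exa}
A mean absolute error $\eps$ costs $(1+o(1))\log^2(1/\eps)$ evaluations on average, but at least $(\frac32-o(1))\log^2(1/\eps)$ under a fixed budget. For the criterion $\delta=\eps$ of \cite{GVM},
$$N^{(a)}(\eps,\eps)\sim2\log^2(1/\eps),\qquad N^{(f)}(\eps,\eps)\gtrsim3\log^2(1/\eps).$$
\end{exa}

\begin{re}
We do not determine the leading constant for $\log D^{(f)}$, nor that for $N^{(f)}(\eps,\eps^\alpha)$ with $\alpha>0$. In these two cases we do not claim that the constants in the lower bounds are optimal.
\end{re}

\subsection{Application to diffusions}\label{sec:app}

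Since (\ref{cutoff}) does not depend on $\delta$, it survives a change of measure. The next result covers, for instance, the Ornstein--Uhlenbeck process and solutions of $\mathrm{d}Y=b(t,Y)\dd t+\mathrm{d}W$ with bounded measurable $b$, both started at $0$.

\begin{cor}
Formula (\ref{cutoff}) holds for every process whose law on $C[0,1]$ is absolutely continuous with respect to Wiener measure.
\end{cor}

Indeed, Theorem~\ref{thm:up}(b) with $\delta=1/\log u$ gives algorithms with $(2+o(1))u\log u$ evaluations whose failure probability tends to zero. By Theorem~\ref{thm:lp}, the success probability of any algorithms with at most $(2-\gamma)u\log u$ evaluations, $\gamma>0$, tends to zero. Absolute continuity preserves both properties.

\begin{exa}
Reflected Brownian motion takes the value $W(1)-M$ at time one. Hence Theorems~\ref{thm:um}--\ref{thm:lp} hold verbatim for its approximation from evaluations of the driving path, which is the motivating problem of \cite{CHH}.
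\end{exa}

We end with a comparison to earlier results. Formula (\ref{cutoff}) shows that the order $\log(1/\eps)\log\log(1/\eps)$ in the lower bound of \cite{Cal07} is attained in probability, whereas the upper bound of \cite{GVM} has order $\log^2(1/\eps)$. It also rules out a rate $e^{-n\delta_n}$ with $\delta_n\to0$ arbitrarily slowly (compare \cite{Cal01}). For $\delta=\eps$, we show that the order found in \cite{GVM} is optimal, and we identify the constant.

Our algorithm builds on bisection with confidence bounds, as in \cite{GVM}. To reach the optimal constants we add a step that covers an interval with an adapted mesh at once. Measuring the cost by an integral of $(R+\eps)^{-2}$ is taken from \cite{CHH}, and the decomposition of the path at its minimum was used in this context in \cite{AGP,GVM}.

\section{Upper bounds}\label{sec:up}

We need three classical facts. Below, $X$ is a three-dimensional Bessel process started at $0$.

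First, let $\tP$ be a measure under which $\theta$ is uniform on $[0,1]$ and $X^1,X^2$ are copies of $X$, all independent. Put $R(\theta-t)=X^1_t$ for $t\le\theta$ and $R(\theta+t)=X^2_t$ for $t\le1-\theta$. Under $\P$, the time $\theta$ has the arcsine law and, given $\theta$, the two halves of $R$ are independent Brownian meanders \cite{Den}. A meander of length $T$ has density $\sqrt{\pi T/2}/X_T$ with respect to $X$ \cite{Imh}. So the $\P$-law of $(\theta,R)$ has density
\begin{equation}\label{dens}
(2X^1_\theta X^2_{1-\theta})^{-1}
\end{equation}
with respect to its $\tP$-law. By scaling, this density lies in $L^{3/2}(\tP)$. H\"older's inequality gives, for events $G$ determined by $R$,
\begin{equation}\label{holder}
\P(G)\le K\,\tP(G)^{1/3}.
\end{equation}

Second, the total occupation density of $X$ is distributed as the squared norm of a planar Brownian motion started at $0$ \cite{Wil}.

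Third, after the first hitting time of a positive level, $\log X$ run in the \emph{clock} $\int X^{-2}\dd t$ is a Brownian motion with drift $1/2$, independent of the past. This is Lamperti's representation, see \cite[Chapter XI]{RY}.

We start with a bound for occupation integrals.

\begin{lem}\label{lem:occ}
Let $V$ be measurable with $0\le V(x)\le x^{-2}$ and $\mu:=4\int_0^\infty xV(x)\dd x<\infty$. Then, with an absolute constant $K$,
$$\P\Bigl(\int_0^1V(R(t))\dd t>(\sqrt\mu+w)^2\Bigr)\le Ke^{-w^2/24},\qquad w>0.$$
\end{lem}

\begin{proof}
Under $\tP$ the integral is at most $\sum_{i}\int_0^\infty V(X^i_t)\dd t$. This sum has the law of $\|B\|_V^2:=\int_0^\infty V(x)|B_x|^2\dd x$, where $B$ is a four-dimensional Brownian motion. We have $\E\|B\|_V^2=\mu$. Hardy's inequality gives $\|h\|_V\le2\|h'\|_{L^2}$ for $h$ in the Cameron--Martin space. By Gaussian concentration \cite[Theorem 7.1]{Led}, $\|B\|_V$ exceeds $\sqrt\mu+w$ with probability at most $e^{-w^2/8}$. Now apply (\ref{holder}).
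\end{proof}

Next we show that $R$ rarely moves fast relative to its height. Call an integer $i$ \emph{$(\beta,\sigma)$-fast} if there are $t,t'\in[0,1]$ with
$$R(t)\le e^{i\beta},\qquad R(t')\ge e^{(i+1)\beta},\qquad|t-t'|\le\sigma e^{2i\beta}.$$
Let $\Gamma(v,\beta,\sigma)$ be the number of such $i$ with $|i\beta|\le v$.

\begin{lem}\label{lem:fast}
For $\beta\in(0,1]$ there are $K,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\P(\Gamma(v,\beta,\sigma)\ge1)\le Kve^{-c/\sigma}$ for all $v\ge1$ and $\sigma\in(0,1]$.
\item[(b)] For each $\eta>0$ there is $\sigma>0$ such that $\P(\Gamma(v,\beta,\sigma)>\eta v)\le Ke^{-cv}$ for all $v\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $i$ is fast, then $R$ passes from one end of $[e^{i\beta},e^{(i+1)\beta}]$ to the other through its interior, in a clock time of at most $\sigma$. This passage lies on one side of $\theta$. By (\ref{holder}), it suffices to count such passages for one Bessel process $X$.

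Start Lamperti's representation when $\log X$ first hits the smallest point of $\beta\mathbb Z\cap[-v,v]$. Cut the resulting Brownian motion with drift into \emph{steps}, each of which ends when the process has moved by $\pm\beta$. The steps are i.i.d., and their endpoints form a simple random walk with positive drift. Call a step \emph{quick} if it contains a displacement of size $\beta$ within clock time $\sigma$. Each of the above passages is the final part of a quick step, and different $i$ give different steps.

A step lasts longer than $1/\sigma$ with probability at most $Ke^{-c/\sigma}$. A displacement of size $\beta$ within time $\sigma$ occurs in $[0,1/\sigma]$ with probability at most $K\sigma^{-2}e^{-c/\sigma}$. So a step is quick with probability $q\le Ke^{-c/\sigma}$. The expected number of steps that start at or below $v+\beta$ is at most $Kv$, and (a) follows.

For a suitable $K_1=K_1(\beta)$, all these steps are among the first $K_1v$, except with probability $Ke^{-cv}$. More than $\eta v/2$ of the first $K_1v$ steps are quick with probability at most $2^{K_1v}q^{\eta v/2}$. This is at most $e^{-v}$ if $\sigma$ is small, which proves (b).
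\end{proof}

We now describe the algorithm. Fix $\gamma\in(0,1/4]$ and $p\ge0$. The remaining parameters are the accuracy $\eps=e^{-u}$, an integer \emph{cap} $n\ge u$, and a number $L=L(u)$ with $L\to\infty$ and $L=O(u)$. Put
$$L_j:=L+p\log_+\frac{2^{-j/2}}{\eps},\qquad r_j:=\sqrt{L_j2^{-j}},\qquad J:=\min\{j\ge0:r_j\le\eps\}.$$
Then $L_0=L+pu$. For large $u$, which we assume from now on,
\begin{equation}\label{rj}
J\le3u,\qquad\sqrt2\,r_{j+1}\le r_j\le2r_{j+1}.
\end{equation}

Evaluate $W(1)$ and declare $[0,1]$ \emph{active} in round $0$. In round $j=0,\dots,J-1$ the active intervals are dyadic of length $2^{-j}$, and their endpoint values are known. Let $m_j$ be the smallest value known at the start of the round. Treat each active interval $I$ as follows.
\begin{enumerate}
\item Let $m_j+g$ be the smallest value known in $I$.
\item If $g\ge\gamma r_j$, divide $I$ into
$$k:=\Bigl\lceil\frac{r_j^2}{2(1-\gamma)^2g^2}\Bigr\rceil$$
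equal parts and evaluate $W$ at the $k-1$ division points. If all values now known in $I$ are at least $m_j+(1-\gamma)g$, \emph{discard} $I$.
\item If $I$ has not been discarded, evaluate $W$ at its midpoint and declare both halves active in round $j+1$.
\end{enumerate}
The run ends after round $J-1$. It is \emph{aborted} earlier if it asks for an $(n+1)$-st evaluation. The output is $m$.

Note that each active interval costs at most $\gamma^{-2}$ evaluations. If $g\ge r_j$, then $k=1$ and $I$ is discarded.

Let $F$ be the event that, for some $j$, the path takes a value $\le m_j$ on an interval discarded in round $j$.

\begin{lem}\label{lem:err}
We have $\P(F)\le ne^{-L}$ and $\P(m-M>\eps,\text{ no abort})\le ne^{-L}$. If $p>0$, then also
$$\E[(m-M)^p;\text{ no abort}]\le Kn\eps^p .$$
\end{lem}

\begin{proof}
Let $I$ be a cell inside an interval discarded in round $j$. Then $|I|\le2^{-j}/k$, so $z_I(m_j)\ge2(1-\gamma)^2g^2k2^j\ge L_j$. There are at most $n$ cells, and (\ref{bridge}) gives the first claim.

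Since $m\le m_j$, the same cell satisfies $z_I(m-x)\ge L_j+2^{j+1}x^2$ for $x\ge0$. If there is no abort, every other cell has length at most $2^{-J}$, so that $z_I(m-x)\ge2^{J+1}x^2$. The second claim follows because $2^J\eps^2\ge L$.

Integrating these tails shows that a cell contributes at most $Ke^{-L_j}2^{-jp/2}$ or $K2^{-Jp/2}$, respectively, to $\E[(m-M)^p\,|\,\F]$. Both numbers are at most $K\eps^p$.
\end{proof}

\begin{lem}\label{lem:cost}
There is $K_\gamma$, depending only on $\gamma$, such that the following holds for large $u$.
\begin{enumerate}
\item[(a)] If $n\ge K_\gamma L_0(u+L)$, then $\P(\text{abort})\le Kne^{-L}$.
\item[(b)] If $n\ge(1+30\gamma)(2Lu+pu^2)$, then $\P(\text{abort})\le Kne^{-L}+Ke^{-cu}$.
\end{enumerate}
\end{lem}

\begin{proof}
We bound the number of evaluations requested during the run.

\smallskip\noindent\emph{Step 1: Active intervals are low.}
By Lemma~\ref{lem:fast}(a) there is an absolute constant $b\ge1$ such that the event $H:=\{\Gamma(2u,1,1/(b^2L))=0\}$ has $\P(H^c)\le Kue^{-L}$. From now on we work on $H\setminus F$. By Lemma~\ref{lem:err}, its complement has probability at most $Kne^{-L}$.

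Let $j<J$, let $I$ be an interval of length $2^{-j}\le r_j^2/L$, and let $br_j\le x\le e^u$. Since $\lceil\log x\rceil$ is not fast,
\begin{equation}\label{low}
\min_IR\le x\quad\Longrightarrow\quad\max_IR\le e^2x .
\end{equation}
Off $F$, the point $\theta$ lies in an active interval in every round. Hence $m_j-M\le e^2br_j$. An interval that is bisected in round $j$ has $g<r_j$, so (\ref{low}) gives $R\le e^2(1+e^2b)r_j$ on it. Put $C:=2e^2(1+e^2b)$. By (\ref{rj}), and by (\ref{low}) for $j=0$,
\begin{equation}\label{active}
R\le Cr_j\quad\text{on every interval active in a round }j<J .
\end{equation}

For $a>0$ and $\J\subseteq\J_0:=\{0,\dots,J-1\}$, let
$$U(\J,a):=\int_0^1V(R(t))\dd t,\qquad V(x):=\frac12\sum_{j\in\J}(ar_j)^{-2}\ind_{\{x\le ar_j\}} .$$
By (\ref{rj}) we have $V(x)\le x^{-2}$, so Lemma~\ref{lem:occ} applies with $\mu=\#\J$. The number of dyadic intervals of length $2^{-j}$ on which $R\le ar_j$, summed over $j\in\J$, is at most
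\begin{equation}\label{count}
\sum_{j\in\J}2^j\,|\{R\le ar_j\}|\le2a^2L_0\,U(\J,a).
\end{equation}
Thus at most $1+2C^2\gamma^{-2}L_0U(\J_0,C)$ evaluations are requested. Since $U(\J_0,C)\le6u+48L$ except with probability $Ke^{-L}$, part (a) follows.

\smallskip\noindent\emph{Step 2: Bad rounds.}
Call $j<J$ \emph{bad} if there is a dyadic interval $I$ of length $2^{-j}$ on which $R\le Cr_j$ and $R$ oscillates by more than $\gamma^2r_j$. Let $\beta:=\gamma^2/(4C)$ and, for such an $I$, let $y:=\max_IR$. The interval $[y-\gamma^2r_j/2,y]$ has logarithmic length at least $2\beta$. So it contains some $[e^{i\beta},e^{(i+1)\beta}]$, and
$$\gamma^2r_j/2\le e^{i\beta}\le Cr_j .$$
This $i$ is $(\beta,4/(\gamma^4L))$-fast and satisfies $|i\beta|\le2u$. By (\ref{rj}), each $i$ arises from a bounded number of rounds. As $L\to\infty$, Lemma~\ref{lem:fast}(b) shows, for any fixed $\eta>0$, that there are at most $\eta u$ bad rounds, except with probability $Ke^{-cu}$.

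Let $\zeta:=\gamma^3/(8C^2)$ and choose $\eta\le\zeta$ with $\eta\log(3e/\eta)\le\zeta/48$. At most $(3e/\eta)^{\eta u}$ subsets $\J\subseteq\J_0$ satisfy $\#\J\le\eta u$. By Lemma~\ref{lem:occ} with $w^2=\zeta u$, all of them have $U(\J,C)\le4\zeta u$, except with probability $Ke^{-\zeta u/48}$. By (\ref{active}) and (\ref{count}), the bad rounds then cost at most $\gamma L_0u$ evaluations.

\smallskip\noindent\emph{Step 3: The other rounds.}
If $j$ is not bad, then $W$ oscillates by at most $\gamma^2r_j$ on each active interval. In particular $m_j-M\le\gamma^2r_j$.

An active interval with $g<\gamma r_j$ costs one evaluation, and $R\le2\gamma r_j$ on it. Except with probability $Ke^{-cu}$ we have $U(\J_0,2\gamma)\le4u$. By (\ref{count}), these intervals then cost at most $32\gamma^2L_0u\le8\gamma L_0u$ evaluations in total.

On an active interval $I$ with $g\ge\gamma r_j$ we have
$$(1-\gamma)g\le W-m_j\le R\le(1+2\gamma)g .$$
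So $I$ is discarded, and all intervals of this kind have disjoint interiors. On $I$ we also have $R\ge\gamma r_j/2\ge\max(\gamma\eps/2,2^{-j/2})$, and hence $L_j\le L+p\log_+(R/\eps)$. The cost of $I$ is $k-1\le L_j|I|/(2(1-\gamma)^2g^2)$. Altogether these intervals cost at most
\begin{equation}\label{maincost}
\frac{(1+2\gamma)^2}{2(1-\gamma)^2}\int_0^1\frac{L+p\log_+(R/\eps)}{R^2}\,\ind_{\{R\ge\gamma\eps/2\}}\dd t .
\end{equation}
The set $\{R>1\}$ contributes at most $L_0+p$ to the integral. The rest is $L_0$ times an integral as in Lemma~\ref{lem:occ}, with
$$L_0\mu=4L\bigl(u+\log(2/\gamma)\bigr)+2pu^2,\qquad\mu\ge2u .$$
Take $w=\gamma\sqrt\mu/4$. Except with probability $Ke^{-cu}$, the integral in (\ref{maincost}) is at most $(1+\gamma)(4Lu+2pu^2)$. Then (\ref{maincost}) is at most $(1+16\gamma)(2Lu+pu^2)$. Since $L_0u\le2Lu+pu^2$, adding up the costs proves (b).
\end{proof}

The two theorems now follow by choosing the parameters.

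\begin{proof}[Proof of Theorem~\ref{thm:um}]
For (b), take $\gamma=1/4$, $p=0$, $L=3su$, and the smallest cap allowed in Lemma~\ref{lem:cost}(a). This cap is at most an absolute constant times $s(1+s)u^2$. Lemmas~\ref{lem:err} and~\ref{lem:cost} give $\P(m-M>\eps)\le\eps^{2s}$ for large $u$. Since $0\le m-M\le|M|$, the Cauchy--Schwarz inequality yields $\E(m-M)^s\le K\eps^s$. This proves (b).

For (a), take $p=s$, $L=\sqrt u$, and the smallest cap allowed in Lemma~\ref{lem:cost}(b). In case of an abort, run the algorithm from part (b) and return its output. An abort has probability $o(1)$, and the second run costs $O(u^2)$ evaluations. Hence
$$\E\nu\le(1+30\gamma+o(1))su^2,\qquad\E(m-M)^s\le Ku^2e^{-su}.$$
As $\gamma$ can be taken arbitrarily small, (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Take $p=0$ and $L=(1+\gamma)\Lambda$. By (*), the smallest caps allowed in the two parts of Lemma~\ref{lem:cost} are both $O(u\Lambda)$. For either of them,
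$$ne^{-L}\le K\delta\Lambda e^{-\gamma\Lambda}=o(\delta).$$
With the cap from part (a), the failure probability is therefore $o(\delta)$. The same holds with the cap from part (b) if $\log(1/\delta)=o(u)$. Letting $\gamma\to0$ proves assertion (b).

For assertion (a), run the algorithm with the cap from part (b) and, after an abort, again with the cap from part (a). The failure probability is some $\delta'=o(\delta)$, and the expected cost is at most $(2+o(1))(1+30\gamma)(1+\gamma)u\Lambda$. Finally, use the seed to stop immediately with probability $\delta-\delta'$, and let $\gamma\to0$.
\end{proof}

\section{Lower bound for the mean error}\label{sec:mean}

We measure the difficulty of a path by
$$A_\eps:=\int_0^1\frac{\mathrm{d}t}{\max(R,\eps)^2},\qquad S_\eps:=\int_0^1\frac{\log_+(R/\eps)}{R^2}\dd t .$$
Following the scheme of \cite{ADSV}, we first construct an event on which these quantities are large and estimate its probability. Then we show that an accurate algorithm needs many evaluations on this event.

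Let $f:[0,T]\to[0,1]$ be Lipschitz, with $f(0)=0$ and $f>0$ on $(0,T]$, and put
$$\En(f):=\int_0^T\bigl(f'(t)-\tfrac12\bigr)^2\dd t,\qquad\|f\|_1:=\int_0^Tf(t)\dd t .$$
Fix $\gamma\in(0,1)$. Let $G_\eps$ be the event that
\begin{enumerate}
\item[(G1)] $e^{-\gamma}\le R(t')/R(t)\le e^\gamma$ for all $t,t'\in[0,1]$ with $R(t)>\eps$ and $|t-t'|\le u^{-1/3}R(t)^2$;
\item[(G2)] $A_\eps\ge2e^{-\gamma}Tu$ and $S_\eps\ge2e^{-\gamma}\|f\|_1u^2$.
\end{enumerate}

\begin{lem}\label{lem:rare}
As $\eps\to0$, we have $\P(G_\eps)\ge\exp(-(\En(f)+o(1))u)$. If $T=2$ and $f(t)=t/2$, then $\P(G_\eps)\to1$.
\end{lem}

\begin{proof}
Choose $\rho\in(e^{-\gamma/2},1)$. Put $h(t):=\rho f(t/\rho)$ on $[0,\rho T]$, and continue $h$ with slope $1/2$ afterwards. Let $\tau_i$ be the first time at which $X^i$ hits $\eps/e$. After $\tau_i$, write $X^i=\exp(\xi^i-u-1)$, where $\xi^i$ is indexed by clock time. Under $\tP$, the $\xi^i$ are independent Brownian motions with drift $1/2$, started at $0$. They are independent of $\theta$ and of the paths up to $\tau_1,\tau_2$.

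Let $\Q$ be obtained from $\tP$ by changing only the law of the $\xi^i$, so that
$$\xi^i_t=u\,h(t/u)+B^i_t$$
with independent standard Brownian motions $B^i$. By the Cameron--Martin formula, $\log(\mathrm{d}\Q/\mathrm{d}\tP)$ is Gaussian under $\Q$, with mean $\rho u\En(f)$ and variance $O(u)$. With $\Q$-probability tending to one, the following hold for $i=1,2$:
\begin{enumerate}
\item[(i)] $\log(\mathrm{d}\Q/\mathrm{d}\tP)\le u\En(f)+u^{2/3}$;
\item[(ii)] $|B^i|\le u^{2/3}$ on $[0,\rho Tu]$;
\item[(iii)] $\xi^i\ge u+1$ on $[u^2-1,u^2]$;
\item[(iv)] $|\xi^i_t-\xi^i_{t'}|<\gamma$ whenever $t,t'\le u^2$ and $|t-t'|\le e^2u^{-1/3}$.
\end{enumerate}

On (ii), the clock time $\rho Tu$ corresponds to a real time of at most
$$\tau_i+Tu\exp\bigl(-2(1-\rho)u+2u^{2/3}\bigr).$$
With probability tending to one, this is less than $\min(\theta,1-\theta)$. In that case
\begin{align*}
A_\eps&\ge\sum_i|\{t\le\rho Tu:\xi^i_t>1\}|=(2\rho T-o(1))u,\\
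S_\eps&\ge\sum_i\int_0^{\rho Tu}(\xi^i_t-1)\dd t\ge(2\rho^2\|f\|_1-o(1))u^2,
\end{align*}
and (G2) holds for large $u$.

Suppose that (G1) fails at $t,t'$. Move from $t$ towards $t'$ until $\log R$ has first changed by $\pm\gamma$. On this segment $R\ge e^{-\gamma}R(t)>\eps/e$. So the segment belongs to one $X^i$, lies after $\tau_i$, and has clock length at most $e^2u^{-1/3}$. By (iii), real times up to $1$ correspond to clock times up to $u^2$. This contradicts (iv). We conclude that $\Q(G_\eps)\to1$.

On (ii), $X^i\le1$ up to clock time $\rho Tu$. Afterwards $X^i$ evolves as a Bessel process under $\Q$. Hence $\max_{[0,1]}X^i\le u$ with $\Q$-probability tending to one, and then the density (\ref{dens}) is at least $1/(2u^2)$. Together with (i), this gives
$$\P(G_\eps)\ge\frac{1-o(1)}{2u^2}\exp\bigl(-u\En(f)-u^{2/3}\bigr).$$
If $f(t)=t/2$, then $\Q=\tP$, and (\ref{holder}) yields $\P(G_\eps^c)\to0$.
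\end{proof}

Property (G1) will be used in the following form. Let $I=[t,t']$ and $r:=\max(R(t),R(t'),\eps)$, and suppose that $|I|\le u^{-1/3}r^2$. Then
\begin{equation}\label{cell}
\int_I\frac{\mathrm{d}t}{\max(R,\eps)^2}\le e^{2\gamma}\frac{|I|}{r^2},\qquad
\int_I\frac{\log_+(R/\eps)}{R^2}\dd t\le e^{2\gamma}\Bigl(1+\log\frac r\eps\Bigr)\frac{|I|}{r^2}.
\end{equation}
If $r>\eps$, this follows from (G1) at the higher endpoint. If $r=\eps$, it holds because both integrands are at most $\eps^{-2}$.

The next lemma says that no estimate is much better than $m$. Put $Z:=\E[\,|\hat M-M|^s\,|\,\F]$.

\begin{lem}\label{lem:est}
Almost surely, $\E[(m-M)^s\,|\,\F]\le5(10\nu)^sZ$.
\end{lem}

\begin{proof}
Given $\F$, the variable $m-M$ has the continuous distribution function $\Phi(x)=\prod_I(1-e^{-z_I(m-x)})$, where the product runs over the cells. For $0<x<x'$ we have $z_I(m-x')\le(x'/x)^2z_I(m-x)$. Since $1-e^{-z}$ is concave and vanishes at $0$, it follows that $\Phi(x')\le(x'/x)^{2\nu}\Phi(x)$.

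Put $x_0:=m-\hat M$ and $w:=(4Z)^{1/s}$. By Markov's inequality, $\Phi(x_0-w)\le1/4$ and $\Phi(x_0+w)\ge3/4$. If $x_0>w$, we obtain
$$3\le\Bigl(\frac{x_0+w}{x_0-w}\Bigr)^{2\nu}\le\exp\frac{4\nu w}{x_0-w}.$$
So $x_0\le5\nu w$ in any case. Thus $m-M\le5\nu w+|\hat M-M|$, and the claim follows from $(x+y)^s\le2^s(x^s+y^s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lm}]
\emph{Step 1.} We claim that for large $u$ and every algorithm, almost surely on $G_\eps$,
\begin{equation}\label{claim}
Z\le e^{-s(u+2\sqrt u)}\quad\Longrightarrow\quad\nu\ge se^{-5\gamma}\|f\|_1u^2 .
\end{equation}
We may assume $\nu\le u^3$. Lemma~\ref{lem:est} and (\ref{bridge}) then give, simultaneously for all cells $I$ and all $x>0$,
$$x^se^{-z_I(m-x)}\le\E[(m-M)^s\,|\,\F]\le\eps^se^{-s\sqrt u}.$$
Take $r$ as in (\ref{cell}) and $x=\gamma r$. Since $m\ge M$, we have $z_I(m-x)\le2e^{2\gamma}r^2/|I|$. Therefore
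$$\frac{|I|}{r^2}\le\frac{2e^{2\gamma}}{s\bigl(\log(r/\eps)+\sqrt u+\log\gamma\bigr)}\le u^{-1/3}.$$
By (\ref{cell}), each cell contributes at most $2e^{4\gamma}/s$ to $S_\eps$. Comparing with (G2) proves (\ref{claim}).

\smallskip\noindent\emph{Step 2.} For (a), take $T=2$ and $f(t)=t/2$, so that $\|f\|_1=1$. Suppose that an algorithm has $L^s$-error at most $e^{-u-3\sqrt u}$. By Markov's inequality, the premise of (\ref{claim}) fails with probability at most $e^{-s\sqrt u}$. Since $\P(G_\eps)\to1$, we get $\E\nu\ge(1-o(1))se^{-5\gamma}u^2$, uniformly over such algorithms. Letting $\gamma\to0$ proves (a).

\smallskip\noindent\emph{Step 3.} For (b), let $\nu\le n$ and define $u$ by $n+1=se^{-5\gamma}\|f\|_1u^2$. Then the premise of (\ref{claim}) fails almost surely on $G_\eps$. By Lemma~\ref{lem:rare},
$$\E|\hat M-M|^s=\E Z\ge\P(G_\eps)\,e^{-s(u+2\sqrt u)}\ge e^{-(s+\En(f)+o(1))u}.$$
Letting $\gamma\to0$, we obtain
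\begin{equation}\label{var}
-\log D^{(f)}(n,s)\lesssim\frac{s+\En(f)}{s\sqrt{\|f\|_1}}\,\sqrt{\frac ns}.
\end{equation}

It remains to choose $f$. For $s\le1$, take $T=4/(2-s)$ and $f(t)=t/2-st^2/(4T)$. This function increases from $0$ to $1$, and
$$\En(f)=\frac{s^2T}{12},\qquad s+\En(f)=\frac{sT(3-s)}6,\qquad\|f\|_1=\frac{T^2(3-s)}{12}.$$
For $s\ge1$, take $T=4s$, with $f(t)=t/2-t^2/16$ on $[0,4]$ and $f=1$ on $[4,T]$. Then
$$\En(f)=s-\tfrac23,\qquad\|f\|_1=4s-\tfrac43 .$$
In both cases the prefactor in (\ref{var}) equals $\sqrt{\kappa(s)}$.
\end{proof}

\section{Lower bound for the error in probability}\label{sec:prob}

When $\Lambda$ is of order $\log u$, the cells may be too long for (G1) to apply. In that case we control the contribution of a cell to $A_\eps$ through the following classical identity.

\begin{lem}\label{lem:hw}
Let $Y$ be a Brownian bridge of length $\ell$ from $a>0$ to $b>0$, and let $z:=2ab/\ell$. Then
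$$\E\Bigl[\exp\Bigl(\frac18\int_0^\ell Y_t^{-2}\dd t\Bigr);\ \min Y>0\Bigr]=\sqrt{\pi z}\,e^{-z/2}I_0(z/2)=:e^{\phi(z)},$$
where $I_0$ is the modified Bessel function. The function $\phi$ is bounded from above, and $\phi(z)\sim1/(4z)$ as $z\to\infty$.
\end{lem}

\begin{proof}
By Girsanov's theorem, the two-dimensional Bessel process started at $a$ has density
$$\sqrt{Y_\ell/a}\;\exp\Bigl(\frac18\int_0^\ell Y_t^{-2}\dd t\Bigr)\ind_{\{\min Y>0\}}$$
on $[0,\ell]$ with respect to Brownian motion started at $a$. Its transition density is $(b/\ell)e^{-(a^2+b^2)/(2\ell)}I_0(ab/\ell)$, see \cite[Chapter XI]{RY}. Dividing by the Gaussian transition density gives the identity. The other claims follow from the continuity of $I_0$ on $[0,\infty)$ and the expansion $\sqrt{2\pi x}\,e^{-x}I_0(x)=1+1/(8x)+O(x^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Consider an algorithm for which $\Omega_0:=\{|\hat M-M|\le\eps\}$ has probability at least $1-\delta$. All $o(1)$ terms below are uniform over such algorithms. Fix $\gamma\in(0,1)$ and put
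$$y:=\hat M-2\eps,\qquad q:=\P(M\le y\,|\,\F),\qquad\eps':=3\eps/\gamma .$$
Then $\E q\le\delta$ and $\log(1/\eps')\sim u$. On $\Omega_0$ we have
\begin{equation}\label{onS}
0<W-y\le R+3\eps\le e^\gamma\max(R,\eps').
\end{equation}

\smallskip\noindent\emph{Step 1: Typical paths.}
Let $\Sigma:=\sum_Ie^{-z_I(y)}$ if $y<m$, and $\Sigma:=\infty$ otherwise. By (\ref{bridge}) and independence, $1-q\le e^{-\Sigma}$, and hence $1-q\le q/\Sigma$. It follows that
\begin{equation}\label{sig}
\P(M>y,\ \Sigma>\delta\log u)\le\frac1{\log u}.
\end{equation}
If $\Sigma\le\delta\log u$, then at most $u/\log u$ cells have $z_I(y)\le\Lambda-2\log\log u$. Since $\Lambda\ge\log u$, the properties of $\phi$ then give
\begin{equation}\label{phisum}
\sum_I\phi(z_I(y))\le(1+o(1))\frac{\nu}{4\Lambda}+o(u).
\end{equation}
On the other hand, Lemma~\ref{lem:hw} and Markov's inequality, applied conditionally on $\F$, yield
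\begin{equation}\label{markov}
\P\Bigl(M>y,\ \frac18\int_0^1\frac{\mathrm{d}t}{(W-y)^2}>\sum_I\phi(z_I(y))+\sqrt u\Bigr)\le e^{-\sqrt u}.
\end{equation}

Apply Lemma~\ref{lem:rare} with $T=2$ and $f(t)=t/2$. By (\ref{onS}) and (G2), the integral in (\ref{markov}) is at least $(4e^{-3\gamma}-o(1))u$ on $\Omega_0\cap G_{\eps'}$. Combining this with (\ref{sig})--(\ref{markov}), we find that
$$\nu\ge(2e^{-3\gamma}-o(1))u\Lambda$$
with probability at least $1-\delta-o(1)$. By (*), this probability is bounded away from zero. Letting $\gamma\to0$ gives
$$N^{(a)}(\eps,\delta)\gtrsim2(1-\delta)u\Lambda,\qquad N^{(f)}(\eps,\delta)\gtrsim2u\Lambda .$$

\smallskip\noindent\emph{Step 2: Rare paths.}
It remains to obtain the term $\Lambda^2$ for $N^{(f)}$. Passing to subsequences, we may assume that $\Lambda/u\to\alpha\in[0,\infty)$. The case $\alpha=0$ is covered by Step~1. So let $\alpha>0$, in which case $\delta=e^{-(\alpha+o(1))u}$.

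Take $T=2+2\alpha$ and $f(t)=t/T$. Then $\En(f)=\alpha^2/T<\alpha$. For small $\gamma$, put $L:=(\alpha-\En(f)-\gamma)u>0$. By Markov's inequality and Lemma~\ref{lem:rare}, for large $u$,
$$\P(q>e^{-L})+\P(\Omega_0^c)\le2\delta e^L<\P(G_{\eps'}).$$
Hence the event $G_{\eps'}\cap\Omega_0\cap\{q\le e^{-L}\}$ has positive probability.

On this event every cell $I=[t,t']$ has $z_I(y)\ge L$. With $r:=\max(R(t),R(t'),\eps')$, inequality (\ref{onS}) gives $|I|/r^2\le2e^{2\gamma}/L$. So (\ref{cell}) applies with $\eps'$ in place of $\eps$, and $A_{\eps'}\le2e^{4\gamma}\nu/L$. By (G2),
$$\operatorname{ess\,sup}\nu\ge(1-o(1))\,e^{-5\gamma}\,T\bigl(\alpha-\En(f)-\gamma\bigr)u^2 .$$
As $\gamma\to0$, the constant tends to $T\alpha-\alpha^2=2\alpha+\alpha^2$. Since $(2\alpha+\alpha^2)u^2\sim2u\Lambda+\Lambda^2$, the proof is complete.
\end{proof}

\end{document}
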